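\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{nosep}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quasiisometric embeddings of right-angled Artin groups\\ in positive codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

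\begin{abstract}
We construct $n$--dimensional right-angled Artin groups that do not quasiisometrically embed in any product of $2n-2$ hyperbolic spaces, and we show that every CAT(0) square complex does embed in a product of three trees. We also answer two questions of Bader, Bensaid, and Petyt.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The \emph{right-angled Artin group} $A_\Gamma$ is generated by the vertices of a simplicial graph $\Gamma$, subject to the relations that adjacent vertices commute. Its \emph{dimension} is the clique number of $\Gamma$. Direct products of free groups, whose Cayley graphs are products of trees, are among the simplest examples. This article is about how efficiently the others can be placed inside such products.

The \emph{tree rank} $\tau(X)$ of a metric space $X$ is the least $k$ such that $X$ quasiisometrically embeds in a product of $k$ trees; it is called eco-dim in \cite{MS}. For a right-angled Artin group, allowing hyperbolic spaces as factors gives the same number (Lemma~\ref{lem:reduce}). The tree rank of $A_\Gamma$ is at least its dimension $n$ and at most the chromatic number $\chi(\Gamma)$, and Rull showed that $\chi(\Gamma)$ trees of finite valence suffice when $\Gamma$ is finite \cite{Rul}. Bader, Bensaid, and Petyt proved that if $n=2$, or if $\Gamma$ is \emph{branch-graded}, then $\tau(A_\Gamma)=n$ only when $\chi(\Gamma)=n$ \cite{BBP}.

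Their methods concern top-dimensional quasiflats, so they do not apply when the target has larger dimension than the domain. To our knowledge, no right-angled Artin group was known to need more than $n+1$ trees. Dimension theory suggests that $n+1$ might always be enough. A finitely generated $A_\Gamma$ has asymptotic dimension $n$ \cite{Wri}, so it \emph{coarsely} embeds in a product of $n+1$ trees \cite{Dra}, and the tree rank of a hyperbolic group is equal to its asymptotic dimension \cite{BDS}.

Our main technical result is an obstruction that works in every codimension. A \emph{diagonal} of $\Gamma$ is a pair $D$ of distinct nonadjacent vertices, and $D^\perp$ is the subgraph induced on their common neighbours. The \emph{square graph} of $\Gamma$ has the diagonals as its vertices, with two of them adjacent when they span a square (compare \cite{BFS}). See Theorem~\ref{thm:obstruction} for a stronger statement.

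\begin{mthm}\label{mthm:obstruction}
Let $\Gamma$ be a finite graph such that $A_\Gamma$ quasiisometrically embeds in a product of $k$ hyperbolic spaces, and let $G$ be a subgraph of the square graph of $\Gamma$. If there is no vertex $D$ of $G$ for which $A_{D^\perp}$ quasiisometrically embeds in a product of $k-2$ trees and a Euclidean space, then $G$ is $k$--colourable.
\end{mthm}

Applied inductively, this shows that each additional dimension can cost two additional trees. The following is Corollary~\ref{cor:values}.

\begin{mthm}\label{mthm:values}
For every $n\ge1$ there is a finitely generated, $n$--dimensional right-angled Artin group of tree rank $2n-1$. Every value between $n$ and $2n-1$ also occurs.
\end{mthm}

The obstruction is not special to products. It is shown in \cite{BBPr} that, for $n>1$, no $n$--dimensional right-angled Artin group receives quasiisometric embeddings of all the others. We extend this to targets of almost twice the dimension; see Corollary~\ref{cor:receiver}.

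\begin{mthm}\label{mthm:receiver}
Let $Y$ be a CAT(0) cube complex whose crossing graph has finite chromatic number, such as the complex associated with a finitely generated right-angled Artin group. If every finitely generated, $n$--dimensional right-angled Artin group quasiisometrically embeds in $Y$, then $\dim Y\ge2n-1$.
\end{mthm}

We then show that the bound $2n-1$ is sharp for $n=2$. The following needs no group action and no bound on degrees; see Theorem~\ref{thm:three}.

\begin{mthm}\label{mthm:three}
For every CAT(0) square complex $X$ there is a map $f$ from the vertices of $X$ to a product of three simplicial trees such that $\frac13d(x,y)\le d(f(x),f(y))\le3d(x,y)$ for all $x,y$.
\end{mthm}

In contrast, Davies and Petyt have constructed square complexes of bounded degree that do not embed \emph{isometrically} in any finite product of trees, following a five-dimensional example of Chepoi and Hagen \cite{DP,CH}. They ask whether a CAT(0) cube complex of bounded degree can fail to embed quasiisometrically \cite[Qn~2]{DP}. Theorem~\ref{mthm:three} rules this out in dimension two.

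It also determines the tree rank of every two-dimensional right-angled Artin group, which answers \cite[Qn~4.6]{BBP}. See Corollary~\ref{cor:2dim}.

\begin{mthm}\label{mthm:2dim}
If $\Gamma$ is triangle-free, then $\tau(A_\Gamma)=\min\{\chi(\Gamma),3\}$. If $\Gamma$ is also finite, then $A_\Gamma$ quasiisometrically embeds in $F_2\times F_2\times F_2$.
\end{mthm}

Finally, Corollary~\ref{cor:bg} answers \cite[Qn~4.5]{BBP}. The branch-graded hypothesis cannot be dropped for any $n\ge3$, although $A_{C_5}\times\Z$, the test case proposed there, does need four trees. We do not determine whether $2n-1$ trees always suffice when $n\ge3$.

Chromatic numbers were used to obstruct embeddings of right-angled Artin groups in \cite{KK,BBPr}. In place of quasiflats, our proof of Theorem~\ref{mthm:obstruction} uses differentiation, in the spirit of \cite{EFW}, together with the classical device of zooming in where a derivative is nearly maximal \cite{Pre}. The proof of Theorem~\ref{mthm:three} is combinatorial, and is built on greedy matchings of the kind considered in \cite{Glo}.

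\subsection*{Outline of the article}
\begin{itemize}
\item Section~\ref{sec:prelims} fixes notation and recalls standard facts.
\item Section~\ref{sec:obstruction} contains the proof of Theorem~\ref{mthm:obstruction}.
\item In Section~\ref{sec:square} we prove Theorem~\ref{mthm:three}, and in Section~\ref{sec:valence} we pass to trees of finite valence.
\item Section~\ref{sec:rank} deduces Theorems~\ref{mthm:values}, \ref{mthm:receiver}, and~\ref{mthm:2dim}, and computes the tree rank of some direct products.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

Graphs defining right-angled Artin groups are nonempty unless they arise as subgraphs. Products carry the $\ell^1$ metric, and hyperbolic spaces are geodesic.

\subsection{Trees and ultralimits}

A \emph{tree} is a complete $\R$--tree. Every tree is quasiisometric to a simplicial one. The closest-point projection to a closed subtree $H$ is 1--Lipschitz, and $z,z'$ have the same projection whenever $d(z,z')<d(z,H)$. The finite words over an alphabet form a simplicial tree, and we write $u\preceq w$ when $u$ is a prefix of $w$.

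A Lipschitz path $\gamma$ in a metric space has a \emph{speed} $v(t)=\lim_{\epsilon\to0}d(\gamma(t),\gamma(t+\epsilon))/|\epsilon|$ at almost every $t$, and $d(\gamma(s),\gamma(t))\le\int_s^tv$ \cite[\S4.1]{AT}.

Ultralimits are taken along a fixed nonprincipal ultrafilter on $\N$, and ``for most $m$'' refers to this ultrafilter. The asymptotic cone $\hat X$ is the ultralimit of the spaces $(X,\frac1md)$ with a fixed basepoint. Asymptotic cones of hyperbolic spaces are trees, as are ultralimits of trees.

\subsection{CAT(0) cube complexes}

See \cite{Sag} for background. We identify a CAT(0) cube complex $X$ with its vertex set, equipped with the combinatorial metric. The \emph{crossing graph} has a vertex for each hyperplane and an edge for each crossing pair. If it is $k$--colourable, then $X$ isometrically embeds in a product of $k$ simplicial trees whose edges correspond to the hyperplanes; see \cite{CH} or the proof of \cite[Lem.~4.2]{BBP}.

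Fix a base vertex $o$. For hyperplanes $h$ and $h'$, write $h<h'$ if $h$ separates $o$ from $h'$. Let $P_x$ be the finite poset of hyperplanes that separate $o$ from $x$. We use the following standard facts.
\begin{itemize}
\item Distinct elements of $P_x$ are incomparable exactly when they cross.
\item The set $P_x$ is closed downwards. Its downward-closed subsets are the sets $P_w$ with $w$ on a geodesic from $o$ to $x$. In particular, each maximal $h\in P_x$ determines a neighbour $x-h$ of $x$ with $P_{x-h}=P_x\ssm\{h\}$, and every edge has the form $(x-h,x)$.
\item We have $d(x,y)=|P_x\triangle P_y|$, and $P_x\cap P_y=P_m$, where $m$ is the median of $o,x,y$.
\end{itemize}

\subsection{Right-angled Artin groups}

We give $A_\Gamma$ its standard word metric, so that it is the vertex set of a CAT(0) cube complex $X_\Gamma$ based at $1$. Induced subgraphs of $\Gamma$ give isometrically embedded subgroups. The endomorphism $\delta_m$ that raises each generator to its $m$th power multiplies all distances by $m$.

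The edges dual to a hyperplane, oriented away from $1$, all carry the same \emph{label} $s^{\pm1}$, and we call $s\in\Gamma$ its \emph{type}. Elements of $P_x$ whose types are equal or nonadjacent are comparable. Conversely, if one element of $P_x$ covers another, then their types are equal or nonadjacent. In particular, crossing hyperplanes have adjacent types, so $\tau(A_\Gamma)\le\chi(\Gamma)$.

\section{Obstructions in positive codimension}\label{sec:obstruction}

All graphs in this section are finite. To handle products and cube complexes together, we keep track of two numbers: how many trees there are, and how many of them can be used independently.

\begin{definition}[Rank]
Let $\Omega$ be a subset of a product of trees $T_1\times\dots\times T_k$. A nondegenerate arc $J\subseteq T_i$ has two \emph{sides}, one for each endpoint $p$ of $J$. The side of $p$ consists of the points of the product whose $i$th coordinate projects to $p$. The arc \emph{cuts} $\Omega$ if both sides meet $\Omega$. Two arcs \emph{cross} if each side of the first meets each side of the second in a point of $\Omega$. The \emph{rank} of $\Omega$ is the largest size of a family of pairwise crossing arcs that cut $\Omega$.
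\end{definition}

Arcs in the same factor never cross, so the rank is at most $k$. A set of rank zero has at most one point. An upper bound on rank passes to ultralimits. Indeed, a crossing family in the limit is witnessed by finitely many points, so the middle thirds of approximating arcs form a crossing family for most $m$.

\begin{definition}
A \emph{$(k,\rho)$--embedding} of $A_\Gamma$ is a biLipschitz embedding
\[
f=(f_0,f_1,\dots,f_k):A_\Gamma\to\R^N\times T_1\times\dots\times T_k,
\]
for some $N\ge0$ and some trees $T_i$, such that the image of $(f_1,\dots,f_k)$ has rank at most $\rho$. There are no $(k,\rho)$--embeddings if $k$ or $\rho$ is negative.
\end{definition}

\begin{lemma}\label{lem:reduce}
If $A_\Gamma$ quasiisometrically embeds in a product of $k$ hyperbolic spaces, then it has a $(k,k)$--embedding with $N=0$. If it quasiisometrically embeds in a $\rho$--dimensional CAT(0) cube complex with $k$--colourable crossing graph, then it has a $(k,\rho)$--embedding.
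\end{lemma}

\begin{proof}
Precompose the embedding with $\delta_m$, rescale the target by $\frac1m$, and take the ultralimit. This gives a biLipschitz embedding in the asymptotic cone of the target, which proves the first statement. In the second case, the complex sits in a product of $k$ trees. It has rank at most $\rho$ there, because crossing arcs pass through edges that correspond to crossing hyperplanes. The same bound therefore holds for its cone.
\end{proof}

The following is the main result of this section. Together with Lemma~\ref{lem:reduce}, it implies Theorem~\ref{mthm:obstruction}.

\begin{theorem}\label{thm:obstruction}
Suppose that $A_\Gamma$ has a $(k,\rho)$--embedding. Let $G$ be a subgraph of the square graph of $\Gamma$, and suppose that there is no $D\in G$ for which $A_{D^\perp}$ has a $(k-2,\rho-2)$--embedding. Then $\chi(G)\le k$. Moreover, if an induced subgraph $\Lambda\subseteq\Gamma$ is contained in $D^\perp$ for every $D\in G$, then $A_\Lambda$ has a $(k-\chi(G),\rho)$--embedding.
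\end{theorem}

Here is the idea. We move $A_{D^\perp}$ along a generic ray in the free group $A_D$. Because that group grows exponentially, at almost every moment some tree coordinate is entering new territory. If another coordinate is simultaneously retracing old territory, then we zoom in where this happens fastest, and find that neither tree is available to $A_{D^\perp}$. If no coordinate ever retraces old territory, then one tree is reserved for $D$, and we use it as the colour of $D$.

\subsection{Fresh rays}

Fix an $L$--biLipschitz $(k,\rho)$--embedding $f$ of $A_\Gamma$. It induces an $L$--biLipschitz embedding $\hat f$ of asymptotic cones, whose tree coordinates again have image of rank at most $\rho$. Write $o$ for the cone point of $\hat A_\Gamma$. For a diagonal $D$, the product $\hat A_D\times\hat A_{D^\perp}$ lies isometrically in $\hat A_\Gamma$.

Call a countable subset $C$ of a cone $\hat A_\Lambda$ \emph{rich} if $o\in C$ and, for each $y\in C$ and each rational $r>0$, there is a map $\iota:A_\Lambda\to C$ that sends $1$ to $y$ and multiplies distances by $r$. Every countable set is contained in a rich one. Indeed, for $y=(y_m)$ we can take $\iota(x)=(y_m\delta_{\lfloor rm\rfloor}(x))$, and we repeatedly adjoin the images of these maps.

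\begin{lemma}\label{lem:fresh}
Let $D$ be a diagonal and let $C\subseteq\hat A_{D^\perp}$ be rich. There is a geodesic ray $\xi$ in $\hat A_D$ issuing from $o$ with the following property. Put $g(t,y)=\hat f(\xi(t),y)$, and for $1\le i\le k$ let $H_i(s)$ be the closed convex hull of $g_i([0,s]\times C)$. Then
\begin{equation}\label{eq:fresh}
\sum_{i=1}^kd\big(g_i(t,y),H_i(s)\big)\,\ge\,\frac{t-s}{2L}\qquad\text{for all }0\le s<t\text{ and }y\in C.
\end{equation}
\end{lemma}

\begin{proof}
Enumerate $C$ and choose representative sequences $(y^j_m)_m$ for its elements. Let $C_m$ consist of $1$ and those $y^j_m$ with $j\le m$ that have length at most $m^2$. Let $\xi_m(0),\dots,\xi_m(m^2)$ be the prefixes of a uniformly random positive word of length $m^2$ in the two letters of $D$.

For an integer $s$, let $H_{i,m}(s)$ be the convex hull of $f_i(\xi_m(\{0,\dots,s\})\times C_m)$. Let $K_m(s)$ be the product of these hulls with the ball of radius $2Lm^2$ about $f_0(1)$. Each hull is a union of $O(m^3)$ arcs of length $O(m^2)$. Hence $K_m(s)$ has a 1--dense subset whose size is bounded by a fixed polynomial in $m$, and we can choose this subset to depend only on $\xi_m(s)$.

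Condition on $\xi_m(s)$, and fix a point $z$ of this subset, an element $y\in C_m$, and an integer $t$ with $s+\sqrt m\le t\le m^2$. Consider the values of $\xi_m(t)$ for which $d(f(\xi_m(t),y),z)\le\frac{t-s}{2L}$. Any two of them are at distance at most $t-s$, so they share their first $s+\frac{t-s}2$ letters. The probability that $\xi_m(t)$ takes such a value is therefore at most $2^{-\sqrt m/2}$. There are only polynomially many choices of $s,t,y,z$. So for large $m$ we can fix a word for which
\[
\sum_{i=1}^kd\big(f_i(\xi_m(t),y),H_{i,m}(s)\big)\,=\,d\big(f(\xi_m(t),y),K_m(s)\big)\,\ge\,\frac{t-s}{2L}-1
\]
for all such $s,t,y$. Let $\xi(t)=(\xi_m(\lfloor tm\rfloor))$. The ultralimit of the sets $H_{i,m}(\lfloor sm\rfloor)$ is closed and convex, and so it contains $H_i(s)$. This gives \eqref{eq:fresh}.
\end{proof}

We call such a ray \emph{fresh for $C$}.

\subsection{Straightening}

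In this subsection, $C\subseteq\hat A_\Lambda$ is rich and $g:[0,\infty)\times C\to\R^N\times T_1\times\dots\times T_k$ is any $L$--biLipschitz embedding. Write $v_i(t,y)$ for the speed of $g_i(\cdot,y)$ at $t$. Let $H(s)$, for $s\ge0$, be an increasing family of closed subtrees of $T_1$. Call $(t,y)$ \emph{stale} if $g_1(t,y)\in H(s)$ for some $s<t$. We say that $g_1$ has \emph{stale motion} if, for some $y$, the set of $t$ such that $(t,y)$ is stale and $v_1(t,y)>0$ has positive measure.

\begin{lemma}\label{lem:straight}
Suppose that $g_1$ has stale motion. There are numbers $s_m<t_m$ and $r_m>0$ with $t_m/r_m\to\infty$, and maps $\iota_m:A_\Lambda\to C$ that multiply distances by $r_m$, such that the following holds. Let $\psi^m(t,x)=g(t_m+r_mt,\iota_m(x))$, with the target rescaled by $1/r_m$, and let
\[
\psi:\R\times A_\Lambda\to\R^N\times T_1'\times\dots\times T_k'
\]
be the ultralimit, which is an $L$--biLipschitz embedding.
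\begin{enumerate}
\item There are $V_1>0$ and $V_2,\dots,V_k\ge0$ such that $\psi_i(\cdot,x)$ is a geodesic of constant speed $V_i$, for all $x$ and all $i\ge1$.
\item For all $t$ and $x$, the rescaled distance from $\psi^m_1(t,x)$ to $H(s_m)$ tends to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(t,y)=v_1(t,y)$ if $(t,y)$ is stale, and $w(t,y)=0$ otherwise. Call $(t,y)$ \emph{regular} if all $k$ speeds exist there and, in case it is stale, there is some $s<t$ such that $t$ is a limit from the right of the closed set $\{t':g_1(t',y)\in H(s)\}$. For each $y$, almost every $t$ is regular, because it suffices to consider rational $s$, and a subset of $\R$ has only countably many points that are isolated on the right.

Let $Q\subseteq[0,L]^k$ be the closure of the set of values of $(w,v_2,\dots,v_k)$ at regular points. Let $V$ be the lexicographically greatest element of $Q$. By assumption, $V_1>0$. Choose stale regular points $(a_m,y_m)$ at which the values converge to $V$. By regularity there are $s_m<a_m<b_m$ such that the arcs
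\[
J_{i,m}=[g_i(a_m,y_m),g_i(b_m,y_m)]
\]
have length $(V_i+o(1))(b_m-a_m)$ and $J_{1,m}\subseteq H(s_m)$. Choose rationals $r_m=o(b_m-a_m)$, and choose $\iota_m$ with $\iota_m(1)=y_m$.

Fix $x\in A_\Lambda$. For $t\in[a_m,b_m]$, let $u_i(t)$ be the position along $J_{i,m}$ of the projection of $g_i(t,\iota_m(x))$. Evaluating speeds at $(t,\iota_m(x))$, we have $|u_i'|\le v_i$ almost everywhere. In fact $|u_1'|\le w$, because $u_1$ is locally constant while the path is off $J_{1,m}$, and the point is stale while the path is on it. Since $d(\iota_m(x),y_m)=o(b_m-a_m)$, the mean of $u_i'$ over $[a_m,b_m]$ tends to $V_i$.

Now consider the distribution of $(w,v_2,\dots,v_k)(t,\iota_m(x))$ when $t$ is uniform in $[a_m,b_m]$. Any weak limit of these distributions is a probability measure on $Q$ whose mean is at least $V$ in every coordinate. Examining the coordinates in order, we see that it is the point mass at $V$. Since $v_1=w$ whenever $w>0$, each $v_i$ converges in mean to $V_i$. The same then holds for $u_i'$, as $u_i'\le v_i$ and the means have the same limit. Thus the mean of
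\[
\epsilon_m(t,x)=\sum_{i=1}^k\big(|v_i-V_i|+|u_i'-V_i|\big)
\]
over $[a_m,b_m]$, which we denote by $\bar\epsilon_m(x)$, tends to zero.

Choose finite sets $E_m$ exhausting $A_\Lambda$ and numbers $R_m\to\infty$, both growing slowly enough that $R_m\sum_{x\in E_m}\bar\epsilon_m(x)\to0$ and $R_mr_m=o(b_m-a_m)$. By averaging, there is an interval $I_m\subseteq[a_m,b_m]$ of length $2R_mr_m$ with
\[
\sum_{x\in E_m}\int_{I_m}\epsilon_m(t,x)\,dt=o(r_m).
\]
Let $t_m$ be its midpoint. Distances along $g_i(\cdot,\iota_m(x))$ are bounded above by integrals of $v_i$ and below by integrals of $u_i'$, which proves the first item. Almost everywhere that $g_1(t,\iota_m(x))\notin J_{1,m}$, we have $\epsilon_m\ge V_1$. The path therefore spends only time $o(r_m)$ of $I_m$ outside $J_{1,m}$, which proves the second.
\end{proof}

If $V_i=0$, then $\psi_i(t,x)$ is independent of $t$. If $V_i>0$, then the geodesics $\psi_i(\cdot,x)$ are pairwise parallel lines in a tree, so they have the same image. Identifying that image with $\R$, we get
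\begin{equation}\label{eq:linear}
\psi_i(t,x)=V_it+\beta_i(x)
\end{equation}
for a Lipschitz function $\beta_i:A_\Lambda\to\R$.

\subsection{Colouring diagonals}

\begin{proposition}\label{prop:dichotomy}
Let $D$ be a diagonal, let $C\subseteq\hat A_{D^\perp}$ be rich, and let $\xi$ be fresh for $C$. Either $A_{D^\perp}$ has a $(k-2,\rho-2)$--embedding, or there is some $i\ge1$ such that $\hat f_i$ is unbounded on $\xi$ and constant on $C$.
\end{proposition}

\begin{proof}
Let $g$ and $H_i$ be as in Lemma~\ref{lem:fresh}. We consider stale motion of $g_i$ with respect to the family $H_i$.

\medskip\noindent\textbf{No coordinate has stale motion.}
For each $i$ and $y$, the path $g_i(\cdot,y)$ has speed zero at almost every time that it lies in $H_i(0)$. Its projection to $H_i(0)$ is locally constant at all other times. That projection is therefore constant, equal to $g_i(0,y)$. By \eqref{eq:fresh}, there is some $i$ for which $d(g_i(t,o),H_i(0))$ is unbounded. Given $y\in C$, choose $t$ for which this distance exceeds $Ld(o,y)$. Then $g_i(t,o)$ and $g_i(t,y)$ have the same projection, so $g_i(0,o)=g_i(0,y)$. This is the second alternative.

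\medskip\noindent\textbf{Some coordinate has stale motion.}
We may assume that it is $g_1$. Apply Lemma~\ref{lem:straight} with $H=H_1$, and let $Z=\{i\ge1:V_i=0\}$. By \eqref{eq:linear}, the map $x\mapsto\psi(0,x)$ is a biLipschitz embedding of $A_{D^\perp}$ in the product of a Euclidean space with $\prod_{i\in Z}T_i'$. It remains to show that $|Z|\le k-2$, and that the image $\Omega$ in $\prod_{i\in Z}T'_i$ has rank at most $\rho-2$. All distances below are rescaled.

By \eqref{eq:fresh}, we have $\sum_id(\psi^m_i(1,1),H_i(t_m))\ge\frac1{2L}$. The terms with $i\in Z$ have ultralimit zero, because $\psi_i^m(0,1)\in H_i(t_m)$. So does the term with $i=1$, by the second item of Lemma~\ref{lem:straight}. Hence there is some $j\notin Z\cup\{1\}$ whose term is at least $\frac1{2Lk}$ for most $m$. In particular, $|Z|\le k-2$.

Let $J_m$ be the middle third of $[\psi^m_1(1,1),\psi^m_1(2,1)]$, and let $J'_m$ be the first half of the shortest arc from $H_j(t_m)$ to $\psi_j^m(1,1)$. We claim that these arcs cross in the image of $g$ for most $m$.

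The subtree $H_1(s_m)$ has points within $o(1)$ of both $\psi^m_1(1,1)$ and $\psi^m_1(2,1)$. As it is the closed convex hull of $g_1([0,s_m]\times C)$, the set $g([0,s_m]\times C)$ meets both sides of $J_m$. This set lies in the side of $J_m'$ that faces $H_j(t_m)$, because $s_m<t_m$. The points $\psi^m(1,1)$ and $\psi^m(2,1)$ lie in the other side of $J'_m$, by \eqref{eq:linear}, and they lie in opposite sides of $J_m$. This proves the claim.

Now take $e\ge0$ pairwise crossing arcs that cut $\Omega$, and a finite set $E\subseteq A_{D^\perp}$ whose image witnesses this. Approximate the arcs and pass to middle thirds. For any fixed $R$ and most $m$, each witness $x\in E$ gives two points $\psi^m(\pm R,x)$ that lie in the corresponding sides of the approximating arcs, because $\psi_i$ is independent of $t$ for $i\in Z$. If $R$ is large enough, then by \eqref{eq:linear} these two points lie in opposite sides of $J_m$ and in opposite sides of $J'_m$. We thus have $e+2$ pairwise crossing arcs for the image of $\hat f$, and so $e\le\rho-2$.
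\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
List the vertices of $G$ as $D_1,D_2,\dots$. We choose rich sets $C_j\subseteq\hat A_{D_j^\perp}$ and rays $\xi_j$ inductively. Let $C_j$ contain the points at rational times on $\xi_l$, for every $l<j$ such that $D_l$ is adjacent to $D_j$. Let it also contain the isometric copy $\{(\delta_m(x)):x\in A_\Lambda\}$ of $A_\Lambda$. Then let $\xi_j$ be fresh for $C_j$.

By Proposition~\ref{prop:dichotomy}, there is an index $i(j)\in\{1,\dots,k\}$ such that $\hat f_{i(j)}$ is unbounded on $\xi_j$ and constant on $C_j$. If $D_l$ is adjacent to $D_j$ and $l<j$, then $\hat f_{i(j)}$ is constant on $\xi_l$, so $i(j)\ne i(l)$. We have therefore properly coloured $G$. At least $\chi(G)$ colours are used, and the corresponding coordinates of $\hat f$ are constant on the copy of $A_\Lambda$. Deleting them gives the last statement.
\end{proof}

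\section{Square complexes in products of three trees}\label{sec:square}

Let $X$ be a CAT(0) cube complex of dimension at most two, with base vertex $o$. To each vertex $x$ we shall attach three words. The first two come from matching up crossing hyperplanes of $P_x$, at two different rates. The third records the hyperplanes that those matchings miss.

\subsection{Greedy matchings}

The components of the crossing graph on $P_x$ are totally ordered by $<$, as is the case for the incomparability graph of any poset. Call a component with more than one element a \emph{block}. Since $P_x$ has no three pairwise incomparable elements, Dilworth's theorem shows that each block splits into two chains. The splitting is unique, because the block is connected. A block has exactly two minimal elements, one in each chain.

Fix an arbitrary total order on the set of all hyperplanes. In each block, call the elements of the chain containing the earlier minimal element \emph{left}, and call the others \emph{right}. The left elements of $P_x$ form a chain, as do the right elements.

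\begin{lemma}\label{lem:sides}
If $P_w\subseteq P_x$, then left and right elements of $P_w$ are respectively left and right in $P_x$.
\end{lemma}

\begin{proof}
Let $B$ be a block of $P_w$ with minimal elements $a$ and $b$, and let $Q$ be the union of the components of $P_w$ below $B$. An element of $P_x\ssm P_w$ lies below neither $a$ nor $b$, and it cannot cross both, so it lies above one of them. Thus every element of $P_x\ssm Q$ is at least $a$ or at least $b$, and hence lies above all of $Q$. It follows that $a$ and $b$ are the minimal elements of the block of $P_x$ containing $B$. The two splittings then agree on the connected set $B$.
\end{proof}

A \emph{square} of $P_x$ is a crossing pair $(l,r)$ with $l$ left and $r$ right. We order squares coordinatewise. The coordinatewise minimum of two squares is a square. Indeed, if $(l,r)$ and $(l',r')$ are squares with $l\le l'$ and $r'\le r$, then $l<r'$ would give $l<r$, and $r'<l$ would give $r'<l'$.

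\begin{definition}[Greedy word]
Let $p,q\ge1$. Give each left element of $P_x$ \emph{capacity} $p$ and each right element capacity $q$. A square is \emph{available} if each of its entries has so far been used fewer times than its capacity. The word $W_{pq}(x)$ is formed by repeatedly writing down the least available square, until none is available. Its length is denoted by $M_{pq}(x)$, and the number of times that it uses a hyperplane $h$ is denoted by $\mu_{pq}(h,x)$.
\end{definition}

The least available square exists by the preceding paragraph, and the terms of $W_{pq}(x)$ are nondecreasing. If $P_w\subseteq P_x$, then the squares of $P_w$ form a downward-closed set of squares of $P_x$, by Lemma~\ref{lem:sides}. Consequently:
\begin{equation}\label{eq:prefix}
W_{pq}(w)\preceq W_{pq}(x),\text{ and no later term of }W_{pq}(x)\text{ is contained in }P_w.
\end{equation}
In particular, $M_{pq}(x)-M_{pq}(x-h)=\mu_{pq}(h,x)$ for every edge $(x-h,x)$.

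\begin{lemma}\label{lem:rates}
If $h\in P_x$ is left, then $\mu_{21}(h,x)>0$ implies $\mu_{11}(h,x)>0$, which in turn implies $\mu_{12}(h,x)>0$. If $h$ is right, then the same holds with $12$ and $21$ interchanged.
\end{lemma}

\begin{proof}
By symmetry we may assume that $h$ is left. List the left elements as $l_1<l_2<\cdots$ and the right elements as $r_1<r_2<\cdots$. Then $l_i$ crosses $r_j$ exactly when $\alpha_i<j\le\beta_i$, where $\alpha_i$ counts the right elements below $l_i$ and $\beta_i$ counts those not above it. Both sequences are nondecreasing, and $\alpha_i<\beta_i$.

Represent $r_j$ by the interval $(j-1,j]$, and let each use of $r_j$ consume the first remaining piece of length $\frac1q$. The greedy word serves $l_1,l_2,\dots$ in turn. By induction, $l_i$ consumes the interval $(\max\{z_{i-1},\alpha_i\},z_i]$, where
\[
z_0=0,\qquad z_i=\min\Big\{\beta_i,\ \max\{z_{i-1},\alpha_i\}+\frac pq\Big\}.
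\]
Hence $l_i$ is used if and only if $z_{i-1}<\beta_i$. The lemma follows because $z_{i-1}$ is a nondecreasing function of $\frac pq$.
\end{proof}

\subsection{The third word}

The length of the third word will be
\[
\phi(x)=|P_x|-4M_{11}(x)+M_{12}(x)+M_{21}(x).
\]
By Lemma~\ref{lem:rates}, both $M_{12}$ and $M_{21}$ are at least $M_{11}$. Also $|P_x|\ge2M_{11}(x)$, so $\phi\ge0$.

Call an edge $(x-h,x)$ \emph{rising} if $\mu_{11}(h,x)=0$, and \emph{falling} otherwise. Call it \emph{idle} if $\mu_{12}(h,x)=\mu_{21}(h,x)=0$. By Lemma~\ref{lem:rates}, the possibilities are as follows, up to interchanging $12$ and $21$. Here $j\in\{0,1,2\}$.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 & (\mu_{12},\mu_{11},\mu_{21}) & \phi(x)-\phi(x-h)\\ \hline
\text{rising and idle} & (0,0,0) & 1\\
\text{rising, not idle} & (1,0,0) & 2\\
\text{falling} & (1,1,j) & j-2
\end{array}
\end{equation}

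\begin{proposition}\label{prop:third}
There are words $W(x)$, each an increasing sequence of $\phi(x)$ elements of $P_x$, with the following properties. For every edge $(x-h,x)$, one of $W(x-h)$ and $W(x)$ is a prefix of the other. If the edge is idle, then $W(x)=W(x-h)h$.
\end{proposition}

\begin{proof}
We use induction on $|P_x|$, starting with the empty word at $o$. If $P_x$ has a unique maximal element $h$, then $h$ lies in no block, so $(x-h,x)$ is idle. Put $W(x)=W(x-h)h$.

Otherwise $P_x$ has two maximal elements $h$ and $k$, and these are the entries of a square. That square is not available at the end of $W_{11}(x)$, so one of its entries is used. We may thus assume that $(x-k,x)$ is falling. Define $W(x)$ to be the prefix of $W(x-k)$ of length $\phi(x)$. It remains to consider the edge $(x-h,x)$. Let $w=x-h-k$.

Suppose first that $(w,x-h)$ is falling, so that $W(x-h)\preceq W(w)$. Then $W(x-h)$ and $W(x)$ are both prefixes of the longer of $W(w)$ and $W(x-k)$. Hence one is a prefix of the other.

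Suppose instead that $(w,x-h)$ is rising. Then $M_{11}(x)-M_{11}(w)\le1$. Since $(x-k,x)$ is falling, equality holds and $(w,x-k)$ is rising. Write $\{h,k\}=\{l,r\}$, with $l$ left and $r$ right in $P_x$. Both edges out of $w$ are rising, so Lemmas~\ref{lem:sides} and~\ref{lem:rates} give $\mu_{21}(l,x-r)=0$ and $\mu_{12}(r,x-l)=0$. As $r$ has capacity one in $W_{21}$ and $l$ has capacity one in $W_{12}$, each of $M_{21}$ and $M_{12}$ increases by at most one from $w$ to $x$. Therefore
\[
\phi(x)-\phi(w)\le2-4+1+1=0.
\]
Both $W(x)$ and $W(w)$ are prefixes of $W(x-k)$, so $W(x)\preceq W(w)\preceq W(x-h)$.

Finally, suppose that $(x-h,x)$ is idle. By \eqref{eq:prefix}, so is $(w,x-k)$, and hence $W(x-k)=W(w)h$. Since $h$ is unused in all three greedy words of $x$, the hyperplane $k$ is used to capacity in all three. This gives $\phi(x)-\phi(x-k)=1-4+3=0$, so $W(x)=W(w)h$. The word $W(x-h)$ is one letter shorter than $W(x)$, so it equals $W(w)$, as required.
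\end{proof}

\begin{theorem}\label{thm:three}
The map $f(x)=(W_{12}(x),W_{21}(x),W(x))$, from $X$ to a product of three trees of words, satisfies $\frac13d(x,y)\le d(f(x),f(y))\le3d(x,y)$.
\end{theorem}

\begin{proof}
By \eqref{eq:table}, the endpoints of each edge are mapped at distance one or three. This gives the upper bound.

For the lower bound, let $m$ be the median of $o,x,y$, and put
\[
a_x=M_{12}(x)-M_{12}(m)+M_{21}(x)-M_{21}(m).
\]
Define $a_y$ similarly. By \eqref{eq:prefix}, the longest common prefix of $W_{pq}(x)$ and $W_{pq}(y)$ is $W_{pq}(m)$. The first two coordinates thus contribute exactly $a_x+a_y$ to $d(f(x),f(y))$.

Follow a geodesic from $m$ to $x$. At most $a_x$ of its edges are not idle, and each of those deletes at most two letters from the third word. Each idle edge appends an element of $P_x\ssm P_y$. Hence $W(x)$ has at least $d(m,x)-3a_x$ letters outside $P_y$, and none of these occurs in $W(y)$. Adding the symmetric estimate, we obtain
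\[
d(W(x),W(y))\ge d(x,y)-3(a_x+a_y).
\]
It follows that $d(x,y)\le3d(f(x),f(y))$.
\end{proof}

\section{Trees of finite valence}\label{sec:valence}

The words in Section~\ref{sec:square} are written in infinite alphabets. In this section we relabel them with finite alphabets when $X$ lies in a finitely generated right-angled Artin group. The analogous step in \cite{BDS,Rul} uses Alice's diary. We use a random labelling instead, modelled on Schulman's tree codes \cite{Sch}.

\begin{lemma}\label{lem:code}
Let $B$ be the tree of words over a finite alphabet, and let $\lambda\ge1$. There is a map $\theta$ from $\N\times B$ to a finite set with the following property. Suppose that $n\ge1$, that $t_1<\dots<t_n\le t_1+\lambda n$, and that $b_1\preceq\dots\preceq b_n$ and $b_1'\preceq\dots\preceq b_n'$ lie in a common ball of radius $\lambda n$, with $b_j\ne b_j'$ for all $j$. Then $\theta(t_j,b_j)\ne\theta(t_j,b_j')$ for some $j$.
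\end{lemma}

\begin{proof}
Choose the values of $\theta$ independently and uniformly from a set of size $q$. A configuration of size $n$ involves $2n$ values, and it violates the conclusion with probability $q^{-n}$. It is determined by the set $\{t_j\}$, the words $b_n$ and $b_n'$, and two monotone sequences of lengths. Hence there is some $\kappa\ge1$, depending only on $B$ and $\lambda$, such that each pair $(t,b)$ occurs in at most $e^{\kappa n}$ configurations of size $n$.

Give each configuration $c$ of size $n$ the weight $x_c=e^{-2\kappa n}$. The configurations $c'$ that share a value with $c$ have total weight at most $2n$, so $\prod_{c'}(1-x_{c'})\ge e^{-4n}$. If $q\ge e^{2\kappa+4}$, then $q^{-n}\le x_c\prod_{c'}(1-x_{c'})$. This is the hypothesis of the Lov\'asz local lemma \cite[Lem.~5.1.1]{AS}, which shows that any finite set of violations can be avoided simultaneously. By compactness, all of them can.
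\end{proof}

Let $\Gamma$ be finite, and let $\mathcal U$ be the collection of sets consisting of one vertex or of two nonadjacent vertices. For $U\in\mathcal U$ and $Q\subseteq P_x$, the elements of $Q$ with type in $U$ form a chain. Let $\pi_U(Q)$ be the word formed by their labels, in increasing order, and write $\pi_U(h)=\pi_U(\{k:k\le h\})$. The following is a variant of the projection lemma for partially commutative words \cite{CP}.

\begin{lemma}\label{lem:projection}
If $h\in P_x\ssm P_y$ and $h'\in P_y\ssm P_x$ have the same type, then there is some $U\in\mathcal U$ such that $\pi_U(h)$ and $\pi_U(h')$ are distinct and both have $\pi_U(P_x\cap P_y)$ as a prefix.
\end{lemma}

\begin{proof}
Write $P_x\cap P_y=P_m$. Let $Q=\{k:k\le h\}\ssm P_m$ and $Q'=\{k:k\le h'\}\ssm P_m$, and let $S$ and $S'$ be their sets of types. If $U$ meets $S$, then $\pi_U(h)=\pi_U(P_m)\pi_U(Q)$, and similarly for $h'$. So if the lemma fails, then $\pi_U(Q)=\pi_U(Q')$ whenever $U$ meets both $S$ and $S'$.

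Every element of $Q$ is joined to $h$ by a sequence of covering relations in $Q$. Hence $S$ is connected in the complement graph of $\Gamma$, and so is $S'$. The two sets intersect. If they were different, then some $U$ would consist of a vertex of $S\cap S'$ and a vertex of $S\triangle S'$, giving $\pi_U(Q)\ne\pi_U(Q')$. Thus $S=S'$.

Let $k$ be a minimal element of $Q$, of type $s$, and let $k'$ be the least element of $Q'$ of type $s$. Taking $U=\{s\}$ shows that they have the same label. If $k'$ covered an element of $Q'$, of type $s'$ say, then $\pi_{\{s,s'\}}(Q)$ and $\pi_{\{s,s'\}}(Q')$ would begin with different letters. So $k'$ is minimal in $Q'$. Now $k$ and $k'$ are dual to edges leaving $m$ with the same label. Hence $k=k'\in P_x\cap P_y$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:valence}
Let $\Gamma$ be finite. Every convex subcomplex $X\subseteq X_\Gamma$ of dimension at most two quasiisometrically embeds in $F_2\times F_2\times F_2$.
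\end{theorem}

\begin{proof}
We may assume that $1\in X$, and take it as the base vertex. Apply Lemma~\ref{lem:code} to the tree of words in the labels, with $\lambda=500|\mathcal U|$. Wherever a hyperplane $h$ occurs in position $t$ of $W_{12}(x)$, $W_{21}(x)$, or $W(x)$, replace it by its type together with the tuple $(\theta(t,\pi_U(h)))_{U\in\mathcal U}$. This gives a 3--Lipschitz map to a product of three trees of bounded valence, each of which quasiisometrically embeds in $F_2$.

Suppose for a contradiction that $d(x,y)=\ell>0$ and that the images of $x$ and $y$ are at distance at most $\ell/1000$. Each relabelled word of $x$ then agrees with that of $y$, except in at most the last $\ell/1000$ positions of the longer one. Let $m$ be the median of $1,x,y$, and call a hyperplane \emph{new} if it is not in $P_m$.

\medskip\noindent\textbf{Claim:} There is a set of at least $\ell/250$ positions $t$, contained in an interval of length $2\ell$, and there are nondecreasing sequences of new hyperplanes $h_t\in P_x$ and $h'_t\in P_y$, such that $h_t$ and $h_t'$ have the same replacement in position $t$.

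\medskip\noindent\emph{Proof of Claim.}
Suppose first that, for some $pq\in\{12,21\}$, one of $M_{pq}(x)$ and $M_{pq}(y)$ exceeds $M_{pq}(m)$ by at least $\ell/100$. The relabelled greedy words then agree in at least $9\ell/1000$ positions after $M_{pq}(m)$. Let $(l,r)$ and $(l',r')$ be the terms of $W_{pq}(x)$ and $W_{pq}(y)$ in such a position. By \eqref{eq:prefix}, each has a new entry. It suffices to show that $l$ and $l'$ are both new, or $r$ and $r'$ are both new, because we can then keep the more frequent side.

If not, then after interchanging $x$ and $y$ we may assume that $l$ and $r'$ are new while $l',r\in P_m$. Since the types agree, we have $l'<l$ and $r<r'$. Now $l'\le r$ would give $l'<r'$, and $r\le l'$ would give $r<l$. So $l'$ crosses $r$, and $(l',r)$ is a square of $P_m$ by Lemma~\ref{lem:sides}. Each of its entries is used again after $W_{pq}(m)$, so this square is still available at the end of $W_{pq}(m)$. That is impossible.

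In the remaining case, the numbers $a_x$ and $a_y$ from the proof of Theorem~\ref{thm:three} are less than $\ell/50$. We may assume that $d(m,x)\ge\ell/2$, so that $\phi(x)-\phi(m)\ge\ell/2-3a_x\ge0.44\,\ell$. The relabelled third words therefore agree in at least $0.43\,\ell$ positions after $\phi(m)$. Along geodesics from $m$ to $x$ and to $y$, the idle edges write new letters, and the other edges write at most $2(a_x+a_y)\le0.08\,\ell$ letters in total. Hence both letters are new in at least $0.35\,\ell$ of these positions.

In both cases the positions lie in an interval of length $2\ell$, by \eqref{eq:table}.\hfill$\diamondsuit$

\medskip
Apply Lemma~\ref{lem:projection} to each pair $h_t,h'_t$. Some fixed $U$ works for $n\ge\ell/(250|\mathcal U|)$ of the positions, and then $2\ell\le\lambda n$. For these positions, the words $\pi_U(h_t)$ and $\pi_U(h'_t)$ are distinct. They form two chains of prefixes, and they lie within distance $\ell$ of $\pi_U(P_m)$. Yet they receive the same values of $\theta$, contradicting Lemma~\ref{lem:code}.
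\end{proof}

In particular, the fundamental group of any compact special square complex quasiisometrically embeds in $(F_2)^3$, because its universal cover is a convex subcomplex of some $X_\Gamma$ with $\Gamma$ finite \cite{HW}.

\section{The tree rank of right-angled Artin groups}\label{sec:rank}

We begin with Theorem~\ref{mthm:2dim}.

\begin{corollary}\label{cor:2dim}
If $\Gamma$ is triangle-free, then $\tau(A_\Gamma)=\min\{\chi(\Gamma),3\}$. If $\Gamma$ is also finite, then $A_\Gamma$ quasiisometrically embeds in $(F_2)^3$.
\end{corollary}

\begin{proof}
The embeddings are given by Theorems~\ref{thm:three} and~\ref{thm:valence} and the bound $\tau\le\chi$. If $\Gamma$ has an edge, then $A_\Gamma$ contains an isometric copy of $\Z^2$, so $\tau(A_\Gamma)\ge2$. By \cite[Cor.~4.3]{BBP}, the group $A_\Gamma$ quasiisometrically embeds in a product of two hyperbolic spaces only if $\Gamma$ is 2--colourable.
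\end{proof}

\begin{proposition}\label{prop:cancel}
For every finite graph $\Lambda$, we have $\tau(A_\Lambda\times\Z)=\tau(A_\Lambda)+1$.
\end{proposition}

\begin{proof}
One inequality is clear. For the other, let $k=\tau(A_\Lambda\times\Z)$, and take a $(k,k)$--embedding with $N=0$. Restrict the induced map of cones to $[0,\infty)\times C$, where $[0,\infty)$ is a ray in $\hat\Z$ and $C\subseteq\hat A_\Lambda$ is rich. Some coordinate, say the first, is nonconstant along the ray. It has stale motion if we take every $H(s)$ to be the whole of the first tree.

Let $\psi$ be given by Lemma~\ref{lem:straight}. By \eqref{eq:linear}, the biLipschitz embedding $x\mapsto\psi(-\beta_1(x)/V_1,x)$ has constant first coordinate. Hence $\tau(A_\Lambda)\le k-1$.
\end{proof}

The \emph{double} $G[2]$ of a graph $G$ is obtained by replacing each vertex $v$ by a diagonal $D_v$, and each edge $uv$ by all four edges between $D_u$ and $D_v$. It has the same clique number and chromatic number as $G$, and its square graph contains $G$.

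\begin{theorem}\label{thm:examples}
For all integers $n\ge1$ and $c\ge0$, there is a finite graph $\Gamma_n$ with clique number $n$ and $\chi(\Gamma_n)\le2n-1+c$ such that $A_{\Gamma_n}$ has no $(2n-2+c,\,2n-2)$--embedding.
\end{theorem}

\begin{proof}
Let $\Gamma_1$ consist of two nonadjacent vertices. A $(c,0)$--embedding of $A_{\Gamma_1}=F_2$ would be a biLipschitz embedding in a Euclidean space, which exponential growth forbids.

For $n\ge2$, let $G$ be a finite triangle-free graph with chromatic number $2n-1+c$ \cite{Myc}. Form $\Gamma_n$ from $G[2]$ by adding, for each $v\in G$, a disjoint copy of $\Gamma_{n-1}$ whose vertices are all joined to both vertices of $D_v$. The clique number of $\Gamma_n$ is $n$. Any colouring of $G[2]$ induced by an optimal colouring of $G$ extends to $\Gamma_n$, because each copy of $\Gamma_{n-1}$ has only one colour to avoid.

Each $D_v^\perp$ contains $\Gamma_{n-1}$ as an induced subgraph, so $A_{D_v^\perp}$ has no $(2n-4+c,\,2n-4)$--embedding. If $A_{\Gamma_n}$ had a $(2n-2+c,\,2n-2)$--embedding, then Theorem~\ref{thm:obstruction} would give $\chi(G)\le2n-2+c$, a contradiction.
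\end{proof}

\begin{corollary}\label{cor:values}
If $n\le k\le2n-1$, then there is a finitely generated, $n$--dimensional right-angled Artin group of tree rank $k$.
\end{corollary}

\begin{proof}
Take $c=0$ in Theorem~\ref{thm:examples}. By Lemma~\ref{lem:reduce} and the bound $\tau\le\chi$, we have $\tau(A_{\Gamma_j})=2j-1$. By Proposition~\ref{prop:cancel}, the $n$--dimensional group $A_{\Gamma_j}\times\Z^{n-j}$ has tree rank $n+j-1$. Let $j=k-n+1$.
\end{proof}

\begin{corollary}\label{cor:receiver}
Let $Y$ be a CAT(0) cube complex of dimension at most $2n-2$ whose crossing graph has finite chromatic number. There is a finitely generated, $n$--dimensional right-angled Artin group that does not quasiisometrically embed in $Y$.
\end{corollary}

\begin{proof}
Let $c$ be the chromatic number of the crossing graph, and combine Theorem~\ref{thm:examples} with Lemma~\ref{lem:reduce}.
\end{proof}

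The upper and lower bounds also meet for products of doubles.

\begin{corollary}
If $G_1,\dots,G_r$ are finite triangle-free graphs, then
\[
\tau\big(A_{G_1[2]}\times\dots\times A_{G_r[2]}\big)=\sum_{j=1}^r\min\{\chi(G_j),3\}.
\]
For instance, $(A_{C_5[2]})^r$ has dimension $2r$ and tree rank $3r$.
\end{corollary}

\begin{proof}
The upper bound follows from Corollary~\ref{cor:2dim}. Let $\sigma(\Lambda)$ be the least $k$ for which $A_\Lambda$ has a $(k,k)$--embedding, so that $\sigma(\Lambda)\le\tau(A_\Lambda)$. Writing $*$ for the join of graphs, it suffices to show that
\[
\sigma(G[2]*\Lambda)\ge\sigma(\Lambda)+\min\{\chi(G),3\}
\]
for all finite $G$ and $\Lambda$.

Suppose that $G$ is a single vertex, and let $k=\sigma(G[2]*\Lambda)$. Either $\sigma(\Lambda)\le k-2$, or Theorem~\ref{thm:obstruction} applies and gives $\sigma(\Lambda)\le k-1$. This settles the case $\chi(G)=1$. Applying it twice settles the case $\chi(G)=2$.

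Now let $\chi(G)\ge3$. We may assume that $G$ has no isolated vertices. Suppose that $A_{G[2]*\Lambda}$ has a $(k,k)$--embedding with $k=\sigma(\Lambda)+2$. Each $D_v^\perp$ contains $D_u*\Lambda$ for some $u$, so $\sigma(D_v^\perp)\ge k-1$. Theorem~\ref{thm:obstruction} then gives $\sigma(\Lambda)\le k-3$, a contradiction.
\end{proof}

We can now answer both parts of \cite[Qn~4.5]{BBP} and the discussion that follows it.

\begin{corollary}\label{cor:bg}
For every $n\ge3$ there are finite graphs $\Gamma$ with clique number $n$ and arbitrarily large chromatic number such that $\tau(A_\Gamma)=n$. On the other hand, $\tau(A_{C_5}\times\Z)=4$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the disjoint union of an $n$--clique and a finite triangle-free graph $G$ of large chromatic number, so that $A_\Gamma$ is the free product of $\Z^n$ and $A_G$. Proposition~\ref{prop:cancel} gives $\tau(A_\Gamma)\ge\tau(\Z^n)=n$.

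By Theorem~\ref{thm:three}, each coset $P$ of either free factor admits a 3--biLipschitz embedding in a product of $n$ trees $T_{P,1},\dots,T_{P,n}$. For each $i$, whenever two cosets $P$ and $P'$ meet, glue $T_{P,i}$ to $T_{P',i}$ at the images of their common point. The gluing follows the pattern of the Bass--Serre tree, so the result is a tree $T_i$. In both $A_\Gamma$ and $\prod T_i$, distances are sums of contributions from the cosets along a geodesic of the Bass--Serre tree. The induced map $A_\Gamma\to\prod T_i$ is therefore 3--biLipschitz.

The last statement follows from Corollary~\ref{cor:2dim} and Proposition~\ref{prop:cancel}.
\end{proof}

Corollary~\ref{cor:values} shows that no bound smaller than $2n-1$ holds for all $n$--dimensional right-angled Artin groups, and Corollary~\ref{cor:2dim} shows that this bound does hold when $n\le2$. We leave the higher-dimensional case open.

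\begin{question}
Does every $n$--dimensional right-angled Artin group quasiisometrically embed in a product of $2n-1$ trees?
\end{question}

{\footnotesize
\begin{thebibliography}{BBP26b}
\bibitem[AS16]{AS} N.~Alon and J.~H. Spencer. \emph{The probabilistic method}. Wiley, fourth edition, 2016.
\bibitem[AT04]{AT} L.~Ambrosio and P.~Tilli. \emph{Topics on analysis in metric spaces}. Oxford University Press, 2004.
\bibitem[BBP26a]{BBP} S.~Bader, O.~Bensaid, and H.~Petyt. Quasiisometric embeddings of right-angled Artin groups into products. arXiv:2610.37824, 2026.
\bibitem[BBP26b]{BBPr} S.~Bader, O.~Bensaid, and H.~Petyt. Quasiisometric embeddings between right-angled Artin groups: rigidity. arXiv:2605.12300, 2026.
\bibitem[BFS22]{BFS} J.~Behrstock, V.~Falgas-Ravry, and T.~Susse. Square percolation and the threshold for quadratic divergence in random right-angled Coxeter groups. \emph{Random Structures Algorithms}, 60, 2022.
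\bibitem[BDS07]{BDS} S.~Buyalo, A.~Dranishnikov, and V.~Schroeder. Embedding of hyperbolic groups into products of binary trees. \emph{Invent. Math.}, 169, 2007.
\bibitem[CH13]{CH} V.~Chepoi and M.~F. Hagen. On embeddings of CAT(0) cube complexes into products of trees via colouring their hyperplanes. \emph{J. Combin. Theory Ser. B}, 103, 2013.
\bibitem[CP85]{CP} R.~Cori and D.~Perrin. Automates et commutations partielles. \emph{RAIRO Inform. Th\'eor.}, 19, 1985.
\bibitem[DP26]{DP} J.~Davies and H.~Petyt. CAT(0) square complexes that do not embed into finite products of trees. arXiv:2609.17285, 2026.
\bibitem[Dra03]{Dra} A.~Dranishnikov. On hypersphericity of manifolds with finite asymptotic dimension. \emph{Trans. Amer. Math. Soc.}, 355, 2003.
\bibitem[EFW12]{EFW} A.~Eskin, D.~Fisher, and K.~Whyte. Coarse differentiation of quasi-isometries I: spaces not quasi-isometric to Cayley graphs. \emph{Ann. of Math.}, 176, 2012.
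\bibitem[Glo67]{Glo} F.~Glover. Maximum matching in a convex bipartite graph. \emph{Naval Res. Logist. Quart.}, 14, 1967.
\bibitem[HW08]{HW} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17, 2008.
\bibitem[KK13]{KK} S.-h. Kim and T.~Koberda. Embedability between right-angled Artin groups. \emph{Geom. Topol.}, 17, 2013.
\bibitem[MS13]{MS} J.~M. Mackay and A.~Sisto. Embedding relatively hyperbolic groups in products of trees. \emph{Algebr. Geom. Topol.}, 13, 2013.
\bibitem[Myc55]{Myc} J.~Mycielski. Sur le coloriage des graphes. \emph{Colloq. Math.}, 3, 1955.
\bibitem[Pre90]{Pre} D.~Preiss. Differentiability of Lipschitz functions on Banach spaces. \emph{J. Funct. Anal.}, 91, 1990.
\bibitem[Rul08]{Rul} A.~Rull. Embedding of right-angled Artin and Coxeter groups into products of trees. 2008.
\bibitem[Sag14]{Sag} M.~Sageev. CAT(0) cube complexes and groups. In \emph{Geometric group theory}, IAS/Park City Math. Ser. 21. Amer. Math. Soc., 2014.
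\bibitem[Sch96]{Sch} L.~J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inform. Theory}, 42, 1996.
\bibitem[Wri12]{Wri} N.~Wright. Finite asymptotic dimension for CAT(0) cube complexes. \emph{Geom. Topol.}, 16, 2012.
\end{thebibliography}}

\end{document}
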